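\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate,parskip}
\usepackage{hyperref}

\newcommand{\PP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Nm}{\mathop{\rm Nm}\nolimits}
\newcommand{\PGL}{\mathop{\rm PGL}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Jacobians of high rank over $\Q$]
{Jacobians of high Mordell--Weil rank over $\Q$:\\
absolutely simple and bielliptic families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shioda and Terasoma \cite{ST} showed that infinitely many curves of genus~$g$
over~$\Q$ have an absolutely simple Jacobian of rank at least $4g+5$.
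If simplicity is not required, the best bounds known for large~$g$ range from
$4g+7$ to $4g+15$ \cite{Shioda:sym,Suresh}.
We raise the first bound to $4g+6$ for all $g \geq 2$, and to between
$4g+9$ and $4g+21$, depending on $g \bmod 6$, for all large~$g$.
We raise the second to $4g+31$ for all $g \geq 4$, and to $4g+62$ for
$g \equiv 1 \bmod 16$ with $g \geq 49$.  In the last case the curves also have
at least $8g+120$ rational points.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

N\'eron \cite{Neron} began the search for infinite families of curves of a given
genus~$g$ over~$\Q$ whose Jacobians have large Mordell--Weil rank.
We call this the rank of the curve, and when we speak of infinitely many curves
we count them up to isomorphism over~$\Qbar$.  We prove:

\begin{theorem}
\label{thm:simple}
For every sufficiently large $g$ there are infinitely many hyperelliptic curves
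of genus~$g$ over~$\Q$ whose Jacobian has geometric endomorphism ring~$\Z$
and rank at least $4g + c(g)$, where
\[
\begin{array}{c|cccccc}
g \bmod 6 & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
c(g) & 14 & 21 & 17 & 15 & 11 & 9
\end{array}
\]
In particular these Jacobians are absolutely simple.
\end{theorem}

\begin{theorem}
\label{thm:all}
For every $g \geq 2$ the same holds with $4g+6$ in place of $4g+c(g)$.
\end{theorem}

\begin{theorem}
\label{thm:biell}
a) Let $E/\Q$ be an elliptic curve of rank $r \geq 1$, let $T$ be a finite
subgroup of $E(\Q)$, and let $g = n|T|+1$ with $n \geq 3$.  Then infinitely many
curves of genus~$g$ over~$\Q$ are double covers of~$E$, have rank at least
$4g + 4|T| + r - 5$, and have at least $8g + 8|T| - 8$ rational points.
\\
b) For every $g \geq 4$, infinitely many curves of genus~$g$ over~$\Q$
have rank at least $4g+31$.
\\
c) For every $g \geq 49$ with $g \equiv 1 \bmod 16$, infinitely many curves of
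genus~$g$ over~$\Q$ have rank at least $4g+62$ and at least $8g+120$
rational points.
\end{theorem}

N\'eron's construction gives rank $3g+6$ (see \cite{SU}).
Later work starts from Mestre's device \cite{Mestre} of approximating the square
root of a polynomial with rational roots.  For absolutely simple Jacobians,
Shioda and Terasoma \cite{ST} reached $4g+5$ in 1999, and we know of no later
improvement for general~$g$.  By imposing a symmetry, Shioda \cite{Shioda:sym}
obtained rank $4g+7$ and $8g+16$ points.  Suresh \cite{Suresh} extended this
idea; for large~$g$ he obtains rank $4g+15$ if $g \equiv 2 \bmod 3$,
rank $4g+11$ if $g$ is odd, and rank $4g+8$ if $g \equiv 1 \bmod 3$,
with $8g+32$ points in the first case.  The curves of Shioda and Suresh cover
curves of smaller positive genus, so their Jacobians are not simple.
The use of a fixed elliptic curve of high rank as a factor of the Jacobian,
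as in Theorem~\ref{thm:biell}, goes back to Kulesz \cite{Kulesz}
in genus $2$ and~$3$.

We do not improve the coefficient $4$ of~$g$, and we have not computed how large
$g$ must be in Theorem~\ref{thm:simple}.  Nor do we claim that
Theorem~\ref{thm:all} is a record in the smallest genera, where special
constructions such as those of \cite{Shioda:g2,Elkies:g2} are available.

The main tool is a rational quadratic section of a pencil of curves, that is,
a rational curve meeting each fiber twice.  It becomes a section after a
quadratic base change.  Two such base changes have a compositum of genus~$0$
if they share a branch point, as in N\'eron's construction
(see \cite[Lecture~I]{Elkies:MFO}), and of genus~$1$ otherwise, as in
Elkies' construction of elliptic curves of rank~$19$ \cite[\S3]{Elkies:17}.
On a surface with symmetries, one base change splits a whole orbit of quadratic
sections.  The fibers inherit the symmetries, so to get simple Jacobians we
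replace them by asymmetric curves on the same surface.  This costs less
than the symmetry gains.

Section~\ref{s:simple} carries this out and proves Theorem~\ref{thm:simple}.
To define the surface over~$\Q$ we must make several values of a polynomial
into fourth powers at once, which we do by a counting argument
(Lemma~\ref{lem:blocks}).  The short Section~\ref{s:all} proves
Theorem~\ref{thm:all}, and Section~\ref{s:biell} proves Theorem~\ref{thm:biell}.

\section{Absolutely simple Jacobians of rank $4g+c(g)$}
\label{s:simple}

We construct one curve over a rational function field, and then specialize
by the following standard argument.

\begin{lemma}
\label{lem:spec}
Let $K_1$ be a field of rational functions in finitely many variables over~$\Q$,
and $\Phi \in K_1[x]$ a polynomial of degree $2g+2 \geq 6$ whose Galois group
over $\Qbar K_1$ contains $A_{2g+2}$.  If $y^2 = \Phi(x)$ has rank at least~$\rho$
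over~$K_1$, then infinitely many hyperelliptic curves of genus~$g$ over~$\Q$ have
rank at least~$\rho$ and a Jacobian with geometric endomorphism ring~$\Z$.
\end{lemma}

{\em Proof}\/: Outside a thin set, specialization preserves the Galois group
over~$K_1$ (Hilbert) and the independence of points (N\'eron);
see \cite[Ch.~9 and~11]{Serre}.  By Zarhin's theorem \cite{Zarhin}, if a
polynomial of degree $d \geq 5$ in characteristic zero has Galois group $A_d$
or~$S_d$, then the associated hyperelliptic Jacobian has geometric endomorphism
ring~$\Z$.  A cross-ratio of four roots of~$\Phi$ is moved by a $3$-cycle, so is
not in~$\Qbar$.  Hence the specializations in any one isomorphism class form a
thin set, and infinitely many classes occur. \qed

\subsection{The surface.}
\label{ss:surface}
Let $G \subset \PGL_2(\Q)$ be the dihedral group of order~$12$ generated by
$x \mapsto (2x-1)/(x+1)$ and $x \mapsto 1-x$.  It acts as the symmetry group of
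the hexagon $(0,-1,\infty,2,1,\frac12)$, and its field of invariants is
generated by
\[
\varphi(x) = \frac{(x^2-x+1)^6}{s(x)^2}, \qquad
s(x) = x(x+1)(x-2)(x-1)(x-\tfrac12).
\]
If $z$ has trivial stabilizer then
\be
\label{eq:orbit}
\prod_{\sigma \in G} (x - \sigma z) = s(x)^2 \bigl(\varphi(x) - \varphi(z)\bigr).
\ee
Take eight indeterminates $z_1,z_2,p_1,p_2,p_3,q_1,q_2,q_3$.  Let $H_1,\ldots,H_8$
be their $G$-orbits, and $\Lambda$ the additive group generated by these $96$
rational functions.  Say that a finite set $\cA$ of pairs
$(\lambda,d) \in \Lambda \times \Z_{>0}$ is an {\em $m$-block}\/ if, for each~$i$,
every element of~$\Lambda$ lies in $\lambda - dH_i$ for a number of
pairs $(\lambda,d) \in \cA$ that is divisible by~$m$.
In \S\ref{ss:blocks} we prove:

\begin{lemma}
\label{lem:blocks}
The greatest common divisor of the sizes of the $4$-blocks is $1$ or~$2$.
\end{lemma}

Write $g = 6\nu + j$ with $0 \leq j \leq 5$, and put $n = 12\nu$.
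We assume throughout that $\nu$ is large.  By the lemma, $2\nu$ is the sum of the
sizes of some $4$-blocks $\cA_b$, taken with repetition from a fixed finite list.
Give each $\cA_b$ its own indeterminate $X_b$.  Let $K_0$ be the field generated
over~$\Q$ by all our indeterminates, and $K$\/ an algebraic closure of~$K_0$.
Let $x_1,\ldots,x_{2\nu}$ be the elements
\[
(X_b + \lambda)/d, \qquad (\lambda,d) \in \cA_b .
\]
They lie in distinct free $G$-orbits, since the identity is the only affine map
in~$G$ with positive slope.  By the definition of a $4$-block,
$\prod_l \prod_{z \in H_i} (x_l - z)$ is a fourth power in $K_0^*$ for each~$i$.
So by (\ref{eq:orbit}) the polynomial
\[
P_0(u) = \prod_{l=1}^{2\nu} s(x_l)^2 \bigl(\varphi(x_l) - u\bigr)
\]
takes a nonzero fourth power as its value at $\varphi(z)$, for each of the eight
indeterminates~$z$.  Its leading coefficient is $U^2$, where $U = \prod_l s(x_l)$.

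Assign multiplicities $\mu(q_1) = 6$ and
$\mu(p_2) = \mu(p_3) = \mu(q_2) = \mu(q_3) = 2$.  Put $\mu(p_1) = 0$ if
$j \in \{2,4\}$, and $\mu(p_1) = 2$ otherwise.  Choose $\mu(z_2) \in \{1,2\}$ and
$\mu(z_1) \not\equiv 0 \bmod 5$ so that the eight multiplicities sum to
$\lfloor \nu/2 \rfloor$; thus $\mu(z_1)$ grows with~$\nu$.
Let $k_0(u) = \prod_z (u - \varphi(z))^{\mu(z)}$.
By Hensel's lemma and the Chinese remainder theorem there is
$h_0 = U u^\nu + \cdots \in K_0[u]$ such that $h_0^2 \equiv P_0 \bmod k_0^2$
and the value of $h_0$ at each root of~$k_0$ is a square.
Then $f_0 = (h_0^2 - P_0)/(4k_0^2)$ has degree at most~$\nu$.  Put
\[
k = s^\nu k_0(\varphi), \quad h = s^{2\nu} h_0(\varphi), \quad
f = s^{2\nu} f_0(\varphi), \quad P = s^{4\nu} P_0(\varphi) = h^2 - 4k^2 f .
\]
These are polynomials in~$x$, and our surface is
\be
\label{eq:F}
y^2 = F(x,t) := k(x)^2 t^2 + h(x) t + f(x).
\ee
We make two normalizations without changing notation.
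First regard $k,h,f,P$ as binary forms of degrees $n/2,n,n,2n$, and apply an
element of $\PGL_2(\Q)$ so that $\infty$ is not a root of~$kP$.  Since $n$ is
even, this preserves the square classes of the values of~$h$.
Second, $f/h$ is constant on the orbit $Gz_1$, and we translate $t$ so that this
constant is zero.  We then have the following properties.
\begin{enumerate}[(i)]
\item $P = h^2 - 4k^2f$ has degree $2n$ and has $2n$ distinct roots in~$K_0$.
  Also $\deg k = n/2$ and $\deg h, \deg f \leq n$, and $k$ is prime to~$hP$.
\item For each of the eight indeterminates~$z$, the polynomial $k$ vanishes to
  order $\mu(z)$ on~$Gz$; if $\mu(z) > 0$, the values of $h$ on $Gz$ are
  squares in~$K_0^*$.  Any other roots of~$k$ are simple.
\item $F(z,t) = h(z)\, t$ for $z \in Gz_1$, and there is $\Delta \in K_0$ such that
  $F(z,t) = h(z) (t - \Delta)$ for $z \in Gz_2$.
\item The derivations $\partial/\partial X_b$ kill the eight indeterminates and
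  the coefficients of~$k$.  Each of them kills all but at most $B$ roots
  of~$P$, where $B$ does not depend on~$\nu$.  No root of~$P$\/ is killed by
  all of them.
\end{enumerate}
These derivations extend to every field containing~$K_0$.
We let them act on rational functions of~$x$ through the coefficients.

\subsection{The curves.}
\label{ss:curves}
Suppose $j \neq 0$; the case $j=0$ is treated in \S\ref{ss:zero}.
Write $j = 2e - 1 + \eta$ with $e \in \{1,2,3\}$ and $\eta \in \{0,1\}$,
so that $\eta = 1$ exactly when $\mu(p_1) = 0$.
By (ii) and (iii), $24$ quadratic sections split when $t$ and $t - \Delta$
are squares.  Let $D = \Delta$ if $\Delta \neq 0$, and $D = 1$ otherwise.
With a new indeterminate~$\alpha$, put
\[
\ell(x) = \prod_{i=1}^e \frac{x-p_i}{x-q_i}, \qquad
w = \frac12 \Bigl( \alpha\ell + \frac{D}{\alpha\ell} \Bigr), \qquad
\tilde w = \frac12 \Bigl( \alpha\ell - \frac{D}{\alpha\ell} \Bigr).
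\]
Then $w^2 - D = \tilde w^2$, so $w^2 - \Delta$ is a square in both cases.

\begin{theorem}
\label{thm:generic}
Let $C / K_0(\alpha)$ be the curve
\be
\label{eq:C}
y^2 = \Phi(x) := S(x)^2 F\bigl(x, w(x)^2\bigr), \qquad
S(x) = (x-p_1)^\eta \prod_{i=1}^e (x-p_i)(x-q_i).
\ee
Then $\Phi$ is a polynomial of degree $2g+2$ whose Galois group over $K(\alpha)$
contains $A_{2g+2}$, and $C$ has rank at least $4g + c(g)$ over $K_0(\alpha)$.
\end{theorem}

By Lemma~\ref{lem:spec} this gives Theorem~\ref{thm:simple} for $j \neq 0$.

{\em Proof}\/: The poles of $w$ are simple and lie at the $p_i$ and $q_i$ with
$i \leq e$.  At a pole where $\mu \geq 2$, the term $k^2w^4$ is regular and $hw^2$
has a double pole.  If $\eta = 1$ then $k^2 w^4$ has a pole of order~$4$ at~$p_1$.
So $\Phi$ is a polynomial, and by (ii) its value at each pole of~$w$
is a nonzero square.  Since $w(\infty)$ is transcendental over~$K$, we have
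$\deg \Phi = n + 4e + 2\eta = 2g+2$.
The Galois group is determined in \S\ref{ss:galois}.

At a root of~$P$ we have $F = (kt + h/(2k))^2$.  Hence $\Phi$ takes nonzero square
values on the set $\Sigma \subset K_0$ consisting of the $2n$ roots of~$P$,
the $24$ points of $Gz_1 \cup Gz_2$, and the $2e$ poles of~$w$.
For $a \in \Sigma$ choose a point $P_a \in C$ with $x = a$, and let $\delta_a$ be
the class of $P_a - \iota P_a$, where $\iota$ is the hyperelliptic involution.
By Lemma~\ref{lem:indep} below, the $\delta_a$ generate a group of rank at least
\[
|\Sigma| - 1 = 2n + 23 + 2e = 4g + (23 + 2e - 4j).
\]
For $j = 1,\ldots,5$ the last term is $21, 17, 15, 11, 9$. \qed

\subsection{The Galois group.}
\label{ss:galois}

\begin{lemma}
\label{lem:roots}
For every $c \in K$, the polynomial $F_c = F(x,c)$ has at least $n - 2B$
simple roots.
\end{lemma}

{\em Proof}\/: Put $M = 2k^2c + h$, so that $M^2 - 4k^2F_c = P$.
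Then $M$\/ is prime to~$k$ and has degree at most~$n$, so $M(a) \neq 0$ for some
root $a$ of~$P$.  Choose a derivation $\partial$ as in~(iv) with
$\partial a \neq 0$.  The function $\lambda = \partial P / (2P)$ has at most $B$
poles, all simple and finite, and one of them is~$a$.
Applying $\partial - 2\lambda$, which kills~$P$, gives
\be
\label{eq:MR}
M R = 2 (\partial F_c - 2 \lambda F_c), \qquad
R := (\partial M - \lambda M)/k^2 .
\ee
This shows that $R$ is regular at the roots of~$k$.  It is also regular
at~$\infty$, and has a pole at~$a$.  So $R$ is a nonzero function of degree
at most~$B$.

Let $x_0$ be a root of $F_c$ of multiplicity $m \geq 2$.  Since $P$\/ is
squarefree, $P(x_0) = M(x_0)^2 \neq 0$, so by (\ref{eq:MR}) $R$ vanishes at~$x_0$
to order at least $m-1 \geq m/2$.  If $\deg F_c = n-m < n$ then $\deg M = n$,
and $R$ vanishes at~$\infty$ to order at least~$m$.
Thus all these $m$ sum to at most~$2B$. \qed

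Let $\Gamma$ be the curve $F(x,t) = 0$ over~$K$.  Its function field is
$K(x,\sqrt P)$, of genus $n-1$.  Adjoin a root $V$\/ of $V + D^2/V = 4t - 2D$,
obtaining
\[
\Omega = K(x,V) = K(\Gamma)\bigl(\sqrt{t(t-D)}\bigr).
\]
By Lemma~\ref{lem:roots}, $t(t-D)$ has at least $2n - 4B$ simple zeros
on~$\Gamma$.  So $[\Omega : K(x)] = 4$ and, writing $N = 2g+2$,
\be
\label{eq:genus}
g(\Omega) \geq 3n - 3 - 2B > 5N/2 .
\ee
The polynomial $\Phi$ depends on $\alpha$ only through $\beta = \alpha^2$, and
$\beta^2 \Phi \in K[x,\beta]$ is a quartic in~$\beta$ with the root
$\beta = V/\ell^2$, which generates $\Omega$ over $K(x)$.
It has no nonconstant factor in $K[x]$: we saw that $\Phi$ is nonzero at the poles
of~$w$, and at any other $x_0 \in K$ the polynomial $F(x_0,t)$ is nonzero and
$w(x_0)$ is transcendental.  Hence $\Phi$ is irreducible over $K(\beta)$,
and $\Omega/K(\beta)$ is the extension of degree~$N$ generated by one of its roots.

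We next find the poles of~$\beta$ on~$\Omega$.  Let $x_0$ be a point of the
$x$-line at which $\ell$ has order $\epsilon \in \{0,\pm1\}$.
If $x_0$ is not a root of~$k$, then $V$\/ is a unit at all places above~$x_0$.
If $x_0$ is a root of multiplicity~$\mu$, then $V$\/ has orders $2\mu$ and $-2\mu$
at two unramified places above~$x_0$, and is a unit at the others.
So $\beta$ has one pole of order $2\mu + 2\epsilon$ above each root of~$k$,
and its other poles have order dividing~$8$.  By our choice of multiplicities,
exactly one of these orders is divisible by~$5$, namely the order $10$
above~$q_1$.  Thus a power of a generator of inertia at $\beta = \infty$ is
a product of two $5$-cycles.

By a theorem of Jordan \cite[\S3.3]{DM}, a primitive permutation group of
sufficiently large degree with an element that moves exactly $10$ points
contains the alternating group.  The alternating group survives the quadratic
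extension $K(\alpha)/K(\beta)$.  So it remains to prove primitivity:

\begin{lemma}
\label{lem:prim}
There is no field strictly between $K(\beta)$ and $\Omega$.
\end{lemma}

{\em Proof}\/: Suppose $L = K(Z)$ is such a field, with $r = [L : K(\beta)] \geq 2$
and $d = [\Omega : L] \geq 2$, so that $rd = N$.  Since $\Omega = L(x)$,
the Castelnuovo--Severi inequality gives
\be
\label{eq:CS}
g(\Omega) \leq d\, g(Z) + 3(d-1) < \frac{g(Z)+3}{r}\, N .
\ee
The coefficients of the minimal polynomial of $x$ over~$L$ define a map
$Z \to \PP^d$.  The pullback of $\mathcal O(1)$ has degree~$4$, because this
polynomial defines an integral curve in $Z \times \PP^1$ with function
field~$\Omega$.  Let $L' \subseteq L$ be the function field of the image of~$Z$,
and $\delta$ the degree of the image, so that $[L:L'] = 4/\delta$.
As $x$ has degree~$d$ over~$L'$, we have $L = L'(\beta)$.

If $\delta = 4$, then either $g(Z) \leq 2$, or $Z$ is a smooth plane quartic and
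$r \geq 3$.  If $\delta = 2$, then $L'$ is rational, and
Castelnuovo--Severi gives $g(Z) \leq r-1$.  In each of these cases
(\ref{eq:CS}) contradicts~(\ref{eq:genus}).

So $\delta = 1$.  The minimal polynomial is then proportional to
$\Theta_0 - \rho\,\Theta_1$, where $\Theta_0,\Theta_1$ have coefficients in~$K$
and $L' = K(\rho)$.  Thus $\rho = \Theta_0(x)/\Theta_1(x)$ is a rational function
of~$x$ of degree~$d$.  Now $\beta$ has degree $4$ over both $K(\rho)$ and $K(x)$.
So $K(\rho)$ contains its norm and trace to $K(x)$, which are
\[
\Nm \beta = D^4/\ell^8, \qquad \Tr \beta = -4(h + Dk^2)/(k^2\ell^2).
\]
At $q_1$ these have orders $(8,-10)$.  At every other zero of the norm they have
orders $(8,-2)$, which is not proportional to $(8,-10)$.  Hence $q_1$ is the only
point in its fiber of~$\rho$, and $d$ divides both $8$ and~$10$.

So $d = 2$, and $\Tr\beta$ is invariant under an involution $\tau$ of the
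$x$-line that fixes~$q_1$.  The poles of $\Tr\beta$ of order~$12$ are the points
of $Gq_1$ other than~$q_1$, so $\tau$ is defined over $\Q(q_1)$.
The poles of order $2\mu(z_1)$ are the points of $Gz_1$, so
$\tau z_1 = \sigma z_1$ for some $\sigma \in G$.  Since $z_1$ is transcendental
over $\Q(q_1)$, this forces $\tau = \sigma$.  But no nontrivial element of~$G$
fixes~$q_1$. \qed

\subsection{Independence of the points.}
\label{ss:indep}

\begin{lemma}
\label{lem:split}
Let $K' \supseteq K$ be algebraically closed, and suppose that the finite poles of
$\tau \in K'(x)$ are among the $p_i$ and~$q_i$.
Then $F(x,\tau(x))$ is not a square in $K'(x)$.
\end{lemma}

{\em Proof}\/: Suppose it equals $y^2$, and put $M = 2k^2\tau + h$.
Then $(M+2ky)(M-2ky) = P$, and both factors are regular away from $\infty$
and the $p_i,q_i$.  So $\xi = (M+2ky)/(M-2ky)$ satisfies
\[
\frac{\xi'}{\xi} = \sum_{P(a)=0} \frac{\pm1}{x-a}
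 + \sum_i \Bigl( \frac{m_i}{x-p_i} + \frac{m'_i}{x-q_i} \Bigr)
\]
for some integers $m_i, m'_i$.  Since $\xi = 1 + O((x-z_1)^{\mu(z_1)})$, this
function vanishes at~$z_1$ to order at least $\mu(z_1) - 1$.  So does its image
$\sum_a \pm\,\partial a/(x-a)^2$ under any derivation $\partial$ from~(iv).
For suitable~$\partial$ that image is nonzero, and its degree is at most~$2B$.
This is impossible for large~$\nu$. \qed

The next lemma is a form of the fact that the kernel of reduction is
torsion-free in residue characteristic zero.
We use it again in Section~\ref{s:biell}.

\begin{lemma}
\label{lem:pell}
Let $Q(t)$ be a squarefree quartic, with square leading coefficient,
over a discrete valuation ring of residue characteristic zero.
If its reduction $\bar Q$ has degree~$3$, then the difference of the two points
at infinity of $v^2 = Q(t)$ has infinite order.
\end{lemma}

{\em Proof}\/: Otherwise there are polynomials $X$ and $Y \neq 0$ over the
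fraction field with $X^2 - Y^2 Q = 1$.  Since $\bar Q$ has odd degree,
$X$ and $Y$ are integral, $\bar Y = 0$, and $\bar X = \pm1$.
Differentiating gives $2XX' = Y(2Y'Q + YQ')$, so $2Y'Q + YQ' = XW$ for a
polynomial~$W$ of degree~$1$.  Divide this identity by the content of~$Y$ and
reduce.  The left side then has degree at least~$2$ and the right side degree
at most~$1$, a contradiction. \qed

\begin{lemma}
\label{lem:indep}
The relations $\sum_{a \in \Sigma} m_a \delta_a = 0$ form a group of rank
at most~$1$.
\end{lemma}

{\em Proof}\/: Given a relation, let $\theta$ be a function on $C$ with divisor
$\sum m_a (P_a - \iota P_a)$, and put $\xi = \theta/\iota\theta$.
Then $\xi \cdot \iota\xi = 1$, and $(m_a) \mapsto \xi$ is an injective
homomorphism.  Regard $\xi$ as a function on the normalization of the
$(x,\alpha)$-plane in $K(x,\alpha,y)$.  A prime divisor at which $\xi$ has a zero
or pole is not $\iota$-stable.  It lies over a line $x = a$ with $a \in \Sigma$,
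or over a line $\alpha = \alpha_0$.  In the second case $\alpha_0 = 0$, since
otherwise $\Phi$ would specialize to a square, against Lemma~\ref{lem:split}.

Now regard (\ref{eq:C}) as a curve $C'$ over $K(x)$, a double cover of the
$\alpha$-line.  It has two rational points $0^\pm$ above $\alpha = 0$ and two
rational points $\infty^\pm$ above $\alpha = \infty$.  We have shown that the
divisor of $\xi$ on~$C'$ is
\[
m_0 (0^+ - 0^-) + m_\infty (\infty^+ - \infty^-).
\]
If it vanishes then $\xi \in K(x)$, so $\xi = \pm1$ and the relation is trivial.
Two independent relations would therefore give one with $m_0 = 0 \neq m_\infty$,
making $\infty^+ - \infty^-$ a torsion class.  But $(t,v) = (w^2, w \tilde w y/S)$
maps $C'$ to the curve
\[
v^2 = t (t-D) F(x,t)
\]
over $K(x)$, and takes $\infty^\pm$ to its two points at infinity.  Their
difference has infinite order, by Lemma~\ref{lem:pell} for the valuation
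at $x = z_1$. \qed

\subsection{Genus divisible by $6$.}
\label{ss:zero}
Now let $j = 0$.  With two new indeterminates $\alpha,\gamma$, put
\[
w = \alpha\,\frac{x-\gamma}{x-q_1}, \qquad \Phi(x) = (x-q_1)^2 F(x,w^2).
\]
Then $\Phi$ is the restriction to the generic line $v = \alpha(x-\gamma)$ of
\[
\Psi(x,v) = \frac{k^2}{(x-q_1)^2}\, v^4 + h v^2 + (x-q_1)^2 f ,
\]
a polynomial of total degree $n + 2 = 2g+2$.  This polynomial is irreducible
over~$K$, because $h$ is prime to~$k$ and, by Lemma~\ref{lem:roots},
$t$ is not a square on~$\Gamma$.  A generic line section of an integral plane
curve in characteristic zero has the full symmetric group as its Galois group
\cite[Ch.~III, \S1]{ACGH}.  So $\Phi$ has Galois group $S_{2g+2}$
over $K(\alpha,\gamma)$.

Let $\Sigma$ consist of the roots of~$P$, the orbit $Gz_1$, and~$q_1$.
As before, $\Phi$ takes nonzero square values on~$\Sigma$.  Repeat the proof of
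Lemma~\ref{lem:indep} over the algebraic closure of $K(\gamma)$.
Lemma~\ref{lem:split} now excludes every finite~$\alpha_0$, so the divisor
of~$\xi$ on~$C'$ is a multiple of $\infty^+ - \infty^-$, and the relations
again have rank at most~$1$.  This gives rank at least $2n + 12 = 4g+12$.

If $\Delta = 0$ we may add $Gz_2$ to~$\Sigma$, and get rank at least $4g+24$.
Otherwise choose distinct $z,z' \in Gz_2$.  Since
$K_0(\alpha,\gamma) = K_0(w(z),w(z'))$, adjoining the square roots of
$w(z)^2 - \Delta$ and $w(z')^2 - \Delta$ gives a biquadratic extension $K_1$ that
is again a rational function field.  The Galois group of~$\Phi$ over $KK_1$ still
contains $A_{2g+2}$.  By (ii) and (iii) we gain two classes $\delta_z,\delta_{z'}$,
which we treat as in \cite[\S3]{Elkies:17}.  They transform by distinct nontrivial
characters of the biquadratic extension, so they raise the rank by~$2$ if they have
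infinite order.

At $w(z) = \sqrt\Delta$, our line becomes the generic line through a point of
$\Psi = 0$ at which $\partial\Psi/\partial v \neq 0$.  Such a line meets
$\Psi = 0$ transversally, so $y^2 = \Phi(x)$ has good reduction there.
The nonzero class $\delta_z$ reduces to zero, and hence has infinite order.
The same holds for~$\delta_{z'}$.  So the rank is at least $4g+14$,
and Lemma~\ref{lem:spec} applies.

\subsection{The sizes of the blocks.}
\label{ss:blocks}
To complete the proof of Theorem~\ref{thm:simple} we must prove
Lemma~\ref{lem:blocks}.

We first find a $2$-block of odd size.  The group ring $\F_2[\Lambda]$ is a
domain.  Let $W$\/ be the $\F_2$-span of its eight elements
$\omega_i = \sum_{z \in H_i} [-z]$.  The polynomial with root set~$W$\/
is additive:
\be
\label{eq:additive}
\prod_{\omega \in W} (Z - \omega) = \sum_l c_l Z^{2^l},
\qquad c_l \in \F_2[\Lambda].
\ee
Let $\cA_0$ be the set of pairs $(\lambda, 2^l)$ with $\lambda$ in the support
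of~$c_l$.  Since $\omega_i^{2^l} = \sum_{z \in H_i} [-2^l z]$, the vanishing of
(\ref{eq:additive}) at each $\omega_i$ says that $\cA_0$ is a $2$-block.
Each $|H_i|$ is even, so the augmentation map takes the left side of
(\ref{eq:additive}) to $Z^{|W|}$.  Setting $Z = 1$ shows that $|\cA_0|$ is odd.

If the lemma is false, there is a root of unity $\zeta \neq \pm1$ such that
$\zeta^{|\cA|} = 1$ for every $4$-block~$\cA$.  Identify $\Lambda$ with $\Z^\rho$.
For a large integer~$Y$, let $\cV$ be the set of the $M = Y^{\rho+1}$ pairs
$(\lambda,d)$ with all coordinates in $[1,Y]$.  The corresponding sets
$\lambda - dH_i$ lie in a box with $O(Y^\rho)$ elements.  So a subset of~$\cV$
is a $4$-block if and only if it satisfies $N = O(Y^\rho)$ conditions, each saying
that a certain sum of its indicator variables is divisible by~$4$.

Such a condition amounts to the vanishing over $\F_2$ of the first two elementary
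symmetric functions of those variables.  Warning's second theorem \cite{Warning}
states that a solvable system in $M$ variables over~$\F_2$, whose degrees sum
to $3N < M$, has at least $2^{M-3N}$ solutions.  The empty set is a solution, so
$\cV$ contains at least $2^{M-3N}$ $4$-blocks.

On the other hand, the $N$ conditions attach to each $v \in \cV$ a vector
in $(\Z/4\Z)^N$, and the $4$-blocks are the subsets whose vectors sum to zero.
By the choice of~$\zeta$, their number is
\be
\label{eq:fourier}
\sum_{\cA} \zeta^{|\cA|}
 = 4^{-N} \sum_\chi \prod_{v \in \cV} \bigl(1 + \zeta\chi(v)\bigr),
\ee
where $\chi$ runs over the characters of $(\Z/4\Z)^N$.
The product of the signs $\chi(v)^2$ over a $2$-block is~$1$.  So every $2$-block
of odd size in~$\cV$ contains some $v$ with $\chi(v) = \pm1$.
The image of $\cA_0$ under $(\lambda,d) \mapsto (m\lambda + \lambda_0, md)$ is
a $2$-block of odd size.  It lies in~$\cV$ for $\gg Y^{\rho+1}$ choices of
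$(m,\lambda_0) \in \Z_{>0} \times \Lambda$, and a given $v$ lies in the image
for at most $|\cA_0|$ of these choices.  Hence there is $\kappa > 0$, independent of
$Y$\/ and~$\chi$, such that $\chi(v) = \pm1$ for at least $\kappa M$ elements~$v$.

Thus (\ref{eq:fourier}) is at most $2^M \vartheta^{\kappa M}$, where
$\vartheta = \frac12 \max |1 \pm \zeta| < 1$.  Since $N/M \to 0$, this is less
than $2^{M-3N}$ for large~$Y$, a contradiction. \qed

\section{Rank $4g+6$ in every genus}
\label{s:all}

To prove Theorem~\ref{thm:all} we replace Mestre's polynomial approximation to
$\sqrt P$ by an approximation with a linear denominator.

Let $n = 2g+2$ and $N = 2n+2$.  Consider triples $(b,h,f)$ in which $h$ is monic of
degree $n+2$, $\deg f \leq n$, and $(x-b)^2$ divides $h^2 - f$.
They form an irreducible variety $\cV$ of dimension $1 + (n+2) + (n-1) = N$.
The polynomial $P = (h^2 - f)/(x-b)^2$ is monic of degree~$N$, and at $x = \infty$
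\[
\sqrt P = \frac{h}{x-b} + O(x^{-3})
 = \hbox{(polynomial)} + h(b) \bigl(x^{-1} + b x^{-2}\bigr) + O(x^{-3}).
\]
So where $h(b) \neq 0$ we can recover $b$, and then $h$ and~$f$, from~$P$.
Thus $\cV$ is birational to the space of all monic~$P$ of degree~$N$.
The splitting field of~$P$ over $\Q(\cV)$ is therefore the rational function field
$K_1 = \Q(a_1,\ldots,a_N)$ in its roots, with Galois group~$S_N$.

The element $b$ and the coefficients of~$f$ are algebraically independent, and
$\Qbar(\cV)$ is purely transcendental over $\Qbar(f,b,\sqrt{f(b)})$.
So the Galois group of~$f$ over $\Qbar(\cV)$ contains~$A_n$.  The same is true over
$\Qbar K_1$, because every proper quotient of $S_N$ has order at most~$2$.

On $C: y^2 = f(x)$ we have the points $P_i = (a_i,h(a_i))$ and $P_b = (b,h(b))$.
Let $\delta_i$ and $\delta_b$ be the classes of $P_i - \iota P_i$ and
$P_b - \iota P_b$.  The divisor of $(h-y)/(h+y)$ gives
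\be
\label{eq:sum}
\delta_1 + \cdots + \delta_N = -2\delta_b .
\ee
The map $R \mapsto [R - \iota R]$ from $C$ to its Jacobian is finite and defined
over $\Q(f)$.  Since $b$ is transcendental over $\Q(f)$, the class (\ref{eq:sum})
has infinite order.  If all $\delta_i - \delta_j$ were torsion, then by
(\ref{eq:sum}) all the $\delta_i$, and hence all the~$a_i$, would be algebraic over
$\Q(f,b)$.  This is impossible, because that field has transcendence degree
$n + 2 < N$.

The rational relations among the $\delta_i$ form an $S_N$-stable subspace
of~$\Q^N$.  We have shown that it contains neither of the two irreducible summands,
so it is zero.  Hence $C$ has rank at least $N = 4g+6$ over~$K_1$, and
Lemma~\ref{lem:spec} gives Theorem~\ref{thm:all}. \qed

\section{Double covers of an elliptic curve}
\label{s:biell}

We now prove Theorem~\ref{thm:biell}.  Let $m = 2|T|$, and let
$\varphi: E \to \PP^1$ be the quotient by the group of order~$m$ generated by $-1$
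and the translations by~$T$, with $\varphi(0) = \infty$.  The poles of~$\varphi$
are double.  The set $\varphi(E(\Q))$ is infinite, and the fibers above it consist
of rational points.

Given $a_1,\ldots,a_{2n},b_1,b_2$, let $P(u) = \prod_i (u - a_i)$, let $h$ be the
polynomial part of~$\sqrt P$, and put
\[
F(u,t) = (h(u) + t)^2 - P(u) = t^2 + 2h(u)\,t + f(u), \qquad \deg f < n .
\]
Our curves are the double covers $C_t: y^2 = F(\varphi,t)$ of~$E$.

\begin{lemma}
\label{lem:open}
The following hold on a dense open set of $(a_1,\ldots,a_{2n},b_1,b_2)$.
\begin{enumerate}[\rm (1)]
\item The $a_i$ and $b_j$ are distinct and are not branch values of~$\varphi$.
\item $F(\varphi,t_0)$ is not a square in $\Qbar(E)$ for any $t_0 \in \Qbar$.
\item $Q(t) = F(b_1,t)F(b_2,t)$ has four distinct roots, and for each root $t_0$
  the function $F(\varphi,t_0)$ has $mn$ simple zeros.
\item The difference of the points at infinity of $v^2 = Q(t)$ has order
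  greater than~$12$ (possibly infinite).
\end{enumerate}
\end{lemma}

{\em Proof}\/: This is clear for~(1).  If $F(\varphi,t_0)$ is a square, then every
root of $F(u,t_0)$ that is not a branch value of~$\varphi$ has even multiplicity.
Such polynomials of degree at most~$n$ form a set of dimension at most
$\lfloor n/2 \rfloor + 1 \leq n-1$.  So $P = (h+t_0)^2 - F(u,t_0)$ lies in a set of
dimension at most $2n-1$, which proves the claim for~(2).

The curve $\Gamma: F = 0$ is irreducible, and $u,t$ are nonconstant on it.
So (3) holds for general $b_1,b_2$.  For~(4), let $b_2$ be an indeterminate
and apply Lemma~\ref{lem:pell} to $b_2^{-n} Q$ at the infinite place of
$\Qbar(\sqrt{b_2})$.  The reduction is the cubic $2t F(b_1,t)$, so the order is
generically infinite. \qed

Fix $a_i, b_j \in \varphi(E(\Q))$ satisfying these conditions.  For all but
finitely many~$t$, the cover $C_t \to E$ has $mn$ branch points, so $C_t$ has
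genus $mn/2 + 1 = g$.  Following \cite[\S3]{Elkies:17}, we pass to the compositum
\[
E_0: \quad v_1^2 = F(b_1,t), \quad v_2^2 = F(b_2,t)
\]
of two quadratic base changes.  By (3) it has genus~$1$.  It has four rational
points $w$ above $t = \infty$, distinguished by the signs
$\epsilon_j(w) = (v_j/t)(w)$.  Under $v = v_1v_2$ they map onto the two points
at infinity in~(4).  So $E_0$ has positive rank, by Mazur's bound on
torsion~\cite{Mazur}.

Let $\cS$ be the double cover $y^2 = F(\varphi,t)$ of $E \times E_0$.
Its branch curve $\Gamma'$ is the preimage of $\Gamma \subset \PP^1 \times \PP^1$.
The curve $\Gamma$ is smooth, having bidegree $(n,2)$ and genus $n-1$.
It is unramified over the $u$-line above the branch values of~$\varphi$, by~(1).
With (3) this shows that $\Gamma'$, and hence~$\cS$, is smooth.

If a fiber $Z$ of either projection of $E \times E_0$ splits on~$\cS$ as
$Z^+ + Z^-$, then
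\be
\label{eq:self}
(Z^+ - Z^-)^2 = -4\, Z^+ \cdot Z^- = -2\, \Gamma' \cdot Z .
\ee
For each of the $2mn + 2m$ points $A \in E(\Q)$ above the $a_i$ and~$b_j$, the
curve $A \times E_0$ splits into two sections of $\cS \to E_0$, namely
$y = \pm(h(a_i)+t)$ or $y = \pm v_j$.  Let $\theta_A$ be their difference.
By (2), the only reducible fibers of $\cS \to E_0$ are those above the four
points~$w$.  Each has two components $y/t = \pm1$; let $\psi_w$ be their
difference.  By (\ref{eq:self}),
\[
\theta_A^2 = -16, \qquad \psi_w^2 = -2mn .
\]
Distinct $\theta_A$ are disjoint, as are distinct~$\psi_w$.
Also $\theta_A \cdot \psi_w$ equals $2$ if $A$ lies above some~$a_i$, and
$2\epsilon_j(w)$ if $A$ lies above~$b_j$.

The canonical height pairing on the Jacobian of the generic fiber is minus the
intersection pairing, taken after projecting orthogonally to all components of
fibers \cite{Shioda:MWL}.  Hence
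\[
\langle \theta_A, \theta_{A'} \rangle = -\,\theta_A \cdot \theta_{A'}
 - \frac{1}{2mn} \sum_w (\theta_A \cdot \psi_w)(\theta_{A'} \cdot \psi_w).
\]
The functions $1, \epsilon_1, \epsilon_2$ of~$w$ are mutually orthogonal.
So the Gram matrix is block diagonal, with blocks of sizes $2mn$, $m$, $m$,
each of the form $16 I - (8/mn) J$, where $J$ is the all-ones matrix.
The first block has corank~$1$, and the other two are positive definite.
The Gram matrix therefore has rank $2mn + 2m - 1$.

By Silverman's theorem \cite[Theorem~B]{Silverman}, the height pairing on the fiber
above a point of $E_0(\Q)$, divided by the height of that point, tends to the
generic pairing as that height grows.  So for all but finitely many points of
$E_0(\Q)$, the $\theta_A$ generate a group of rank at least $2mn + 2m - 1$ in the
Jacobian of~$C_t$.  These classes are anti-invariant under $y \mapsto -y$, while
the pullback of $E(\Q)$ is invariant.  Hence $C_t$ has rank at least
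\[
2mn + 2m - 1 + r = 4g + 4|T| + r - 5 .
\]
Again with finitely many exceptions, the sections give
$2(2mn + 2m) = 8g + 8|T| - 8$ distinct rational points on~$C_t$.

It remains to see that infinitely many isomorphism classes occur.  A curve of
genus $g \geq 2$ has finitely many involutions.  So it determines its branch
divisor on~$E$ up to finitely many choices and an automorphism of the curve~$E$.
The branch divisors of the $C_t$ all lie in one divisor class of positive degree,
which only finitely many automorphisms preserve.  A given divisor occurs for at
most two values of~$t$, because $F$ is quadratic in~$t$.  Thus each isomorphism
class occurs finitely often, which proves part~(a).

For part~(b), take $T = \{0\}$ and let $E$ be the curve of rank at least~$32$ found
by Elkies, Klagsbrun and Li (\cite[Curve~4239]{ICARM}; see \cite[\S2]{CLR}).
For part~(c), let $E$ be a curve of rank~$3$ with torsion group
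$T = \Z/2\Z \times \Z/8\Z$, as found by Connell and by Dujella
\cite{Dujella}. \qed

\end{document}
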